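\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newc\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Improved Ramsey Multiplicity Bounds for All Clique Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the best known upper bound on the Ramsey multiplicity constant $c_t$ of $K_t$ for every $t\ge4$. We show that $c_4<0.030138842$ and $c_5<0.001649$, going below the recent bounds of Even-Zohar and Feinstein. For larger cliques we improve the bounds of Deza, Franek, and Liu when $t\in\{6,7,8\}$, and we replace the factor $0.835$ in the general bound of Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek, and Thomason by $0.76$, and by $0.747$ once $t\ge14$. The constructions are random blow-ups of weighted graphs defined by quadratic forms over $\F_2$, and their clique densities can be evaluated by hand.
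\end{abstract}

\section{Introduction}

The best constructions for several extremal problems on graphs have been found by computer search, with their structure understood only afterwards. Once that structure is visible, it can suggest modifications lying outside the space that was searched. In this paper we carry this out for an old question of Erd\H{o}s on monochromatic cliques.

\subsection{The Ramsey multiplicity problem}

Let $k_t(n)$ be the least number of monochromatic copies of $K_t$ in a red-blue coloring of the edges of $K_n$, and let
\[
c_t=\lim_{n\to\infty}k_t(n)\Big/\binom nt .
\]
A random coloring gives $c_t\le2^{1-\binom t2}$. This is tight for $t=3$ by a theorem of Goodman~\cite{Goodman}, and Erd\H{o}s~\cite{Erdos} conjectured that it always is. Thomason~\cite{Tho89} disproved the conjecture for all $t\ge4$, and no $c_t$ with $t\ge4$ has been determined since.

Most attention has gone to $t=4$. After improvements by Thomason~\cite{Tho97} and by Even-Zohar and Linial~\cite{EL}, Parczyk, Pokutta, Spiegel, and Szab\'o~\cite{PPSS} obtained $c_4<0.030145$ and $c_5<0.001708$ by a heuristic search over Cayley graphs. Even-Zohar and Feinstein~\cite{EF} recognized their graphs for $t=4$ as perturbed tensor products and passed to weighted Cayley graphs. This gave the best upper bounds so far, approximately $0.030138878$ for $c_4$ and $0.001651587$ for $c_5$. They also raised the possibility that their construction for $c_4$ is optimal. Our first result shows that it is not.

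\begin{theorem}\label{thm:4}
We have $c_4<0.030138842$.
\end{theorem}

The gain is small, and the lower bound $c_4>0.0296$ of Grzesik, Lee, Lidick\'y, and Volec~\cite{GLLV} remains far away. The new ingredient is a twist by signs whose product around every square of a hypercube is $-1$. With this twist the $4$-cycles of a perturbation lower the clique count instead of raising it.

For $t=5$ the lower bound is $c_5>0.001524$~\cite{PPSS}. Here we use a weighted graph with only $256$ vertices and one parameter.

\begin{theorem}\label{thm:5}
We have $c_5<0.001649$.
\end{theorem}

\subsection{Larger cliques}

For larger $t$ it is natural to consider the quotient $e_t=c_t/2^{1-\binom t2}$. Deza, Franek, and Liu~\cite{DFL} showed that $e_6\le0.7445$, $e_7\le0.6869$, and $e_8\le0.7002$. Beyond this, the best published bound is $e_t\le0.835$, which Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek, and Thomason~\cite{JST} derived from Thomason's original construction. We improve all of these.

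\begin{theorem}\label{thm:t}
We have $e_6<0.7441$, $e_7<0.685$, and $e_8<0.695$. For every $t\ge9$ we have $e_t<0.76$, and $e_t<0.747$ unless $t\in\{11,12,13\}$.
\end{theorem}

R\"odl conjectured that $e_t\to0$, see~\cite{FR,PPSS}. We do not settle this conjecture, nor do we determine any $c_t$.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:upper} contains the constructions. We prove Theorem~\ref{thm:4} first, then establish a counting lemma for Thomason's graphs, and use it to prove Theorems~\ref{thm:5} and~\ref{thm:t}. Section~\ref{sec:remarks} discusses what remains open.

\section{Constructive upper bounds}\label{sec:upper}

A \emph{weighted graph} is a symmetric function $W:X^2\to[0,1]$ on a finite set $X$. For independent uniform $v_1,\dots,v_t\in X$, put
\[
m_t(W)=\E\Big[\prod_{i<j}W(v_i,v_j)+\prod_{i<j}\big(1-W(v_i,v_j)\big)\Big].
\]
Replace each element of $X$ by a large set of vertices, and color each pair red independently with the probability given by $W$. The expected density of monochromatic $K_t$ tends to $m_t(W)$, so $c_t\le m_t(W)$. Random blow-ups of this kind were used in~\cite{Tho97,EF}.

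\subsection{Cliques of size four -- Theorem~\ref{thm:4}}

\paragraph{Previous constructions.}
We start from the weighted graph $W_{192}$ of~\cite{EF}, written in different coordinates. Let $V$ be the six-dimensional $\F_2$-space of even subsets of $\{1,\dots,8\}$ modulo complementation, with the hyperbolic quadratic form $Q(v)=|v|/2 \bmod 2$. The vectors with $Q=1$ are the $28$ pairs. Put
\[
z_i=\{i,7\},\qquad \bar z_i=\{i,8\}\quad(1\le i\le6),\qquad w=\{7,8\},
\]
and let $S$ be the set of these $13$ vectors. Thus $S$ consists of $w$ and the vectors with $Q=1$ that are not orthogonal to $w$.

For parameters $a$ and $d$, write $\beta=1-d$. Let $W_0$ be the weighted Cayley graph on $V\times\Z_3$ in which a pair with difference $(v,s)$ has weight $1-Q(v)$ if $s\neq0$. If $s=0$, its weight is
\[
W_0(v)=\begin{cases}1-a& v\in S\setminus\{w\},\\ \beta& v=w,\\ Q(v)&\text{otherwise.}\end{cases}
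\]
By Witt's theorem this is isomorphic to $W_{192}$ with $\alpha=1-a$. In our variables, its density reads as follows.

\begin{proposition}[{\cite[Proposition 18]{EF}}]\label{prop:EF}
We have $192^3\,m_4(W_0)=P(a,d)$, where
\begin{align*}
P(a,d)={}&216896-2304(12a+d)+55296a^2+7488ad+816d^2\\
&+384a^3-2304a^2d-144ad^2+4d^3\\
&+1152a^4+1728a^3d+216a^2d^2+3d^4+72a^4d^2 .
\end{align*}
\end{proposition}

Even-Zohar and Feinstein improve on $W_0$ by splitting its fractional weights according to characters of an auxiliary group. The characters $\chi_i$ below follow that idea. The characters $\psi,\bar\psi$ and the signs $\sigma$ are new.

\paragraph{Construction in Theorem~\ref{thm:4}.}
Let $L=\F_2^2\times\F_2^2\times\F_2\times\F_2$. Let $\chi_1,\chi_2,\chi_3$ be the nontrivial characters of the first factor, $\chi_4,\chi_5,\chi_6$ those of the second, and $\psi$ and $\bar\psi$ those of the third and fourth.

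The vectors $z_1,\dots,z_6$ form a basis of $V$. Writing $v=\sum_j\lambda_jz_j$, we give the edge $\{v,v+z_i\}$ the sign
\[
\sigma=(-1)^{\lambda_1+\dots+\lambda_{i-1}}.
\]
This is the standard signing of the hypercube, familiar from Huang's work~\cite{Huang}. The product of the signs around any square with directions $z_i\ne z_j$ is $-1$. We sign the edges $\{v,v+\bar z_i\}$ in the same way, using the basis $\bar z_1,\dots,\bar z_6$.

Define $W$ on $V\times\Z_3\times L$ as follows. The pair $(v,s,\xi)$, $(v+g,s,\xi')$ with $g\in S$ has weight
\[
\begin{array}{ll}
1-a(1+\chi_i)(1+\sigma\psi)&\text{if }g=z_i,\\[2pt]
1-a(1+\chi_i)(1+\sigma\bar\psi)&\text{if }g=\bar z_i,\\[2pt]
\frac\beta9(3-\chi_1-\chi_2-\chi_3)(3-\chi_4-\chi_5-\chi_6)&\text{if }g=w,
\end{array}
\]
where all characters are evaluated at $\xi+\xi'$ and $\sigma$ is the sign of $\{v,v+g\}$. All other pairs keep their weight from $W_0$. The new weights lie in $\{0,1,1-4a,16\beta/9\}$, so $W$ is a weighted graph when $0\le a\le1/4$ and $0\le\beta\le9/16$.

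\begin{lemma}\label{lem:4}
With $\kappa=4-12a-d-2a^2d$, we have
\[
192^3\,m_4(W)=P(a,d)-48\kappa a^2\beta+72(1+d^2)a^4+8(1+2a^2)a^2\beta^2+\tfrac{55}{243}\beta^4-108a^4 .
\]
\end{lemma}

\begin{proof}
Write $W=W_0+D$. Then $D$ vanishes except on pairs with difference $(g,0)$ in $V\times\Z_3$ for some $g\in S$. On these pairs it is a function of $\xi+\xi'$ with mean zero, and its nonzero Fourier coefficients are:
\begin{itemize}\setlength\itemsep{0pt}
\item for $g=z_i$: $-a$ at $\chi_i$, and $-\sigma a$ at $\psi$ and at $\psi\chi_i$;
\item for $g=\bar z_i$: the same with $\bar\psi$ in place of $\psi$;
\item for $g=w$: $-\beta/3$ at each $\chi_i$, and $\beta/9$ at each $\chi_i\chi_j$ with $i\le3<j$.
\end{itemize}
Expanding the two products gives
\[
m_4(W)=\sum_{F\subseteq E(K_4)}\E\Big[\prod_{e\in F}D(e)\cdot\Big(\prod_{e\notin F}W_0(e)+(-1)^{|F|}\prod_{e\notin F}(1-W_0(e))\Big)\Big].
\]
We call the expression in parentheses the \emph{cofactor}. It does not depend on the $L$-coordinates, which we call labels.

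Averaging over labels kills every $F$ with a vertex of degree one. This leaves $F=\emptyset$, four triangles, three $4$-cycles, six copies of $K_4$ minus an edge, and $K_4$. For a cycle, the average over labels is the sum, over all characters, of the product of their coefficients along the cycle. After multiplying by $192^3$, we average over the first vertex of $V\times\Z_3$ and sum over the other three. The term $F=\emptyset$ gives $P(a,d)$.

\smallskip
\emph{Triangles.} The only triples in $S$ with sum zero are $\{z_i,\bar z_i,w\}$, so there are $36$ ordered triangles at each vertex. Only $\chi_i$ occurs on all three edges, and it gives $-a^2\beta/3$.

We next sum the cofactor over the fourth vertex. By symmetry, take the triangle to lie in $U=\{0,z_1,\bar z_1,w\}$. As the fourth vertex runs through a coset of $U$, its differences to the triangle run through the four $3$-subsets of that coset. The cosets in $V$ are represented by the even subsets $y$ of $\{2,\dots,6\}$. Their weights and total contributions are as follows, where $s$ is the difference in $\Z_3$.
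\[
\begin{array}{l|c|c|c}
\text{coset}&\text{number}&\text{weights}&\text{contribution of each}\\\hline
s=0,\ y=\emptyset&1&0,\,1-a,\,1-a,\,\beta&1-2a-d-2a^2d\\
s=0,\ |y|=4&5&0,\,1-a,\,1-a,\,1&1-2a\\
s=0,\ |y|=2&10&1,\,0,\,0,\,0&-1\\
s\ne0,\ Q(y)=0&12&1,\,0,\,0,\,0&-1\\
s\ne0,\ Q(y)=1&20&0,\,1,\,1,\,1&1
\end{array}
\]
The sum is $\kappa$. Hence triangles contribute $4\cdot36\cdot\kappa\cdot(-a^2\beta/3)=-48\kappa a^2\beta$.

\smallskip
\emph{Four-cycles.} For each character we sum over closed walks of length four that use only generators on which this character occurs. These generators form one of the sets $\{z_i,\bar z_i,w\}$, $\{z_1,\dots,z_6\}$, $\{\bar z_1,\dots,\bar z_6\}$, or a singleton. So the steps of the walk are $g,g,g,g$ or an arrangement of $g,g,h,h$ with $g\neq h$.

Since $W_0(0)=0$, the walk $g,g,g,g$ has cofactor $1$. Put $f=1-W_0(g+h)$. The four non-alternating arrangements of $g,g,h,h$ have cofactor $f$, and the two alternating ones have cofactor $f^2+(1-f)^2$. These six cofactors add up to $2+4f^2$. Therefore:
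\begin{itemize}\setlength\itemsep{0pt}
\item each of the six $\chi_i$ gives $2a^4+(\beta/3)^4+(2+4d^2)a^4+2(2+4a^2)a^2\beta^2/9$;
\item each of the nine $\chi_i\chi_j$ gives $(\beta/9)^4$;
\item each of the twelve $\psi\chi_i$ and $\bar\psi\chi_i$ gives $a^4$;
\item each of $\psi$ and $\bar\psi$ gives $6a^4-30a^4$.
\end{itemize}
In the last case $g+h$ is a pair in $\{1,\dots,6\}$, so $f=0$. Only the $30$ alternating walks then remain among those with $g\ne h$, and each goes around a square of sign $-1$. Adding up and multiplying by three gives the last four terms in the statement.

\smallskip
\emph{$K_4$ minus an edge.} This consists of two triangles on a common edge. Averaging over the label of an apex turns its two edges into a multiple of a single character $\chi_i$.

If the common edge has direction $z_i$ or $\bar z_i$, both apices give multiples of the same $\chi_i$. Their product is constant, and the term vanishes because $D$ has mean zero.

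Suppose the common edge has direction $w$, and the apices differ from one of its ends by $g\in\{z_i,\bar z_i\}$ and $h\in\{z_j,\bar z_j\}$. The average over labels is $a^4$ times the coefficient of $\chi_i\chi_j$ on that edge. For $i=j$ this is zero. For $i\neq j$ it is the same for all four choices of $(g,h)$, while the cofactor $2W_0(g+h)-1$ is $1$ for two choices and $-1$ for the other two. So the total is zero.

\smallskip
\emph{$K_4$.} The four vertices form a coset of $\{0,z_i,\bar z_i,w\}$, so each meets one edge of each direction. Averaging over the last two factors of $L$ replaces $D$ by $-a\chi_i$ on the four edges of directions $z_i$ and $\bar z_i$, and their product is the constant $a^4$. Two disjoint edges of mean zero remain, so this term vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Take $a=0.221$ and $d=0.463$, so that $\beta=0.537$ and $\kappa=0.839773234$. Rounding each of the six terms in Lemma~\ref{lem:4} upwards gives
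\begin{align*}
192^3\,m_4(W)&\le213320.3103-1.0572+0.2086+0.1237+0.0189-0.2576\\
&=213319.3467<192^3\cdot0.030138842.\qedhere
\end{align*}
\end{proof}

Dropping $\psi$ and $\bar\psi$ from the construction removes the term $-108a^4$. What is left is a weighted graph on $3072$ vertices with value $0.030138878\ldots$, which agrees with the bound in~\cite{EF}.

\subsection{Counting cliques in Thomason's graphs}

Let $A$ be the quadratic form on $\F_2^2$ that equals $1$ on all nonzero vectors. On $V_k=\F_2^{k-1}\times\F_2^{k-1}\times\F_2^2$ consider, from now on, the form
\[
Q(x,y,\zeta)=\langle x,y\rangle+A(\zeta).
\]
Let $\Gamma_k$ be the coloring in which $v,v'\in V_k$ are joined in red if $Q(v+v')=0$ and in blue otherwise. These are the orthogonal geometries used by Thomason~\cite{Tho89,Tho97}. We will need the density of every color pattern in $\Gamma_k$. For standard facts on quadratic forms, see~\cite{Taylor}.

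For a quadratic form $q$ on an $n$-dimensional $\F_2$-space and a uniformly random linear map $X$ from that space to $V_k$, put
\[
\rho_k(q)=2^{\binom{n+1}2}\Pr(Q\circ X=q).
\]
Let $E$ be the space of even subsets of $\{1,\dots,t\}$, which has dimension $n=t-1$. For a graph $G$ on $\{1,\dots,t\}$, let $q_G(u)$ be the parity of the number of edges inside $u\in E$. A quadratic form on $E$ is determined by its values on pairs. Taking $X(u)=\sum_{i\in u}v_i$, we see that random vertices $v_1,\dots,v_t$ of $\Gamma_k$ have blue graph $G$ with probability $2^{-\binom t2}\rho_k(q_G)$.

Write $X=(X_1,X_2,X_3)$ according to the three factors of $V_k$. Let $N(q)$ be $1$, $3$, or $6$ if the zero set of $q$ is a subspace of codimension $0$, $1$, or $2$, respectively, and let $N(q)=0$ otherwise. Put $\omega_\nu=2^{\nu(\nu-3)/2}$, so that $\omega_0,\omega_1,\ldots=1,\frac12,\frac12,1,4,32,\ldots$

\begin{lemma}\label{lem:count}
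Fix $X_1$, and let its kernel $K$ have dimension $\nu$. Then
\[
2^{\binom{n+1}2}\Pr(Q\circ X=q\mid X_1)=\omega_\nu\,N(q|_K).
\]
\end{lemma}

\begin{proof}
The form $\langle X_1(u),X_2(u)\rangle$ depends linearly on $X_2$. The coordinates of $X_1$ span the linear forms vanishing on $K$, so it is uniformly distributed over the $2^{\binom{n+1}2-\binom{\nu+1}2}$ quadratic forms vanishing on $K$. It can equal $q+A\circ X_3$ exactly when $A\circ X_3$ agrees with $q$ on $K$. This means that the kernel of $X_3|_K$ is the zero set of $q|_K$, which has probability $N(q|_K)4^{-\nu}$.
\end{proof}

\subsection{Cliques of size five -- Theorem~\ref{thm:5}}

\paragraph{Construction in Theorem~\ref{thm:5}.}
Fix a nonzero $\ell\in\F_2^3$. We start with $\Gamma_4$ and keep all red pairs red. A blue pair $(x,y,\zeta)$, $(x',y',\zeta')$ with $x+x'=\ell$ becomes red with probability $\gamma$, and all other blue pairs stay blue. Call this weighted graph $W_\gamma$.

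\begin{lemma}\label{lem:5}
We have
\[
2^{25}m_5(W_\gamma)=59672-25760\gamma+40080\gamma^2-6160\gamma^3+1960\gamma^4+80\gamma^6 .
\]
\end{lemma}

\begin{proof}
Put $p=1+\gamma$ and $r=1-\gamma$. Condition on the first coordinates $x_1,\dots,x_5\in\F_2^3$ of five random vertices, and let $M$ be the graph of pairs $ij$ with $x_i+x_j=\ell$. By Lemma~\ref{lem:count}, the probabilities of a red and of a blue clique, multiplied by $2^{10}$, are
\[
\omega_\nu\sum_{G\subseteq M}\gamma^{e(G)}N(q_G|_K)\qquad\text{and}\qquad\omega_\nu\,N(q_{K_5}|_K)\,r^{e(M)} .
\]
Here $K$ is spanned by the pairs with $x_i=x_j$ and the quadruples that form an affine plane.

By symmetry, $m_5(W_\gamma)$ does not depend on $\ell$. The table classifies the $8^5$ tuples by the multiplicities of their points, and gives the two quantities above summed over all seven choices of $\ell$.
\[
\renewcommand{\arraystretch}{1.2}
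\begin{array}{l|r|c|l|l}
\text{type}&\text{tuples}&\nu&\text{red}&\text{blue}\\\hline
5&8&4&28&0\\
4,1&280&3&p^4+6&6(r^4+6)\\
3,2&560&3&\frac14(p^6+3p^2r^4)+6&0\\
3,1,1&3360&2&\frac12(2p^3+p+4)&3(2r^3+r+4)\\
2,2,1&5040&2&\frac14(p^4+r^4)+p^2+2&\frac32(r^4+2r^2+4)\\
2,1,1,1\text{ in a plane}&3360&2&\frac12(3p^3+4)&0\\
2,1,1,1\text{ otherwise}&13440&1&\frac12(3p^2+3p+1)&\frac32(3r^2+3r+1)\\
1,1,1,1,1&6720&1&\frac32(2p^2-r^2)+2p&\frac12(3r^2+4r)
\end{array}
\]
For the blue column, note that $q_{K_5}$ is $1$ on pairs and $0$ on quadruples. So $N(q_{K_5}|_K)$ equals $0,6,0,6,3,0,3,1$ in the eight rows.

For the red column, the sum over $G$ is $p^{e(M)}$ unless some element of $K$ contains an edge of $M$. This happens in four cases.
\begin{itemize}\setlength\itemsep{0pt}
\item \emph{Type $3,2$, where the two points differ by $\ell$.} Then $M=K_{3,2}$. We have $N=1$ if $G$ meets all three $4$-cycles of $M$ in an even number of edges, and $N=0$ otherwise. The sum is $\frac14(p^6+3p^2r^4)$.
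\item \emph{Type $2,2,1$, where the double points differ by $\ell$.} Then $M$ is a $4$-cycle, and in the same way the sum is $\frac12(p^4+r^4)$.
\item \emph{Type $2,1,1,1$ in a plane parallel to $\ell$.} Then $M$ is the disjoint union of an edge and a two-edge path. We have $N=1$ if $G$ is empty or all of $M$, $N=3$ if $G$ is one of the two components, and $N=0$ otherwise. The sum is $1+3\gamma+3\gamma^2+\gamma^3=p^3$.
\item \emph{Five distinct points, where $\ell$ is parallel to the unique plane among them.} Then $M$ consists of two edges in that plane, and the sum is $1+6\gamma+\gamma^2=2p^2-r^2$.
\end{itemize}
Multiplying each row by its number of tuples, dividing by $7$, and adding, we get
\[
16832+24640\gamma+11280\gamma^2+2000\gamma^3+640\gamma^4+80\gamma^6
\]
for red and
\[
42840-50400\gamma+28800\gamma^2-8160\gamma^3+1320\gamma^4
\]
for blue. Their sum is $8^5\cdot2^{10}\,m_5(W_\gamma)$.
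\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
At $\gamma=0.345$, Lemma~\ref{lem:5} gives $2^{25}m_5(W_\gamma)<55330.3<2^{25}\cdot0.001649$.
\end{proof}

\subsection{Larger cliques -- Theorem~\ref{thm:t}}

\paragraph{Previous constructions.}
The bound $e_t\le0.835$ comes from the blow-up of $\Gamma_t$. For large $t$, most of our gain comes from taking $\Gamma_{t-1}$ instead and counting accurately. The rest comes from evening out the two colors.

\paragraph{Construction in Theorem~\ref{thm:t}.}
Take $\Gamma_k$ with $k=t-1$, except that $k=5$ when $t=7$. Turn every blue pair red with probability $\varepsilon$. To evaluate this we need the densities of the all-blue pattern and of patterns with few blue edges.

Let $H(u_1,u_2)=u_1u_2$, and write $\langle0\rangle$ and $\langle1\rangle$ for the two forms in one variable. Put
\[
h_k=(1+2^{-k})(1-2^{1-k})<1.
\]

\begin{lemma}\label{lem:planes}
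For $k\ge2$ we have $\rho_k(H\perp q)=h_k\,\rho_{k-1}(q)$. Moreover,
\begin{gather*}
\rho_k(\langle0\rangle)=1-2^{-k},\qquad \rho_k(\langle1\rangle)=1+2^{-k},\\
\rho_k(A)=(1+2^{-k})(1+2^{1-k}),\qquad \rho_k(A\perp\langle0\rangle)=(1+2^{-k})(1+2^{1-k})^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The space $V_k$ has $2^{k-1}(2^k+1)$ vectors with $Q=1$, which gives the formulas in one variable. There are $(2^k+1)(2^{k-1}-1)2^{2k-2}$ isometric embeddings of $H$, each with orthogonal complement isometric to $V_{k-1}$. Every further basis vector lands in that complement with probability $1/4$, and the first formula follows. There are $2^{2k-2}(2^k+1)(2^{k-1}+1)$ isometric embeddings of $A$. Their complements are hyperbolic, with a fraction $\frac12(1+2^{1-k})$ of vectors having $Q=0$.
\end{proof}

Let $R(k,n)$ be the value of $\rho_k$ at the zero form in $n$ variables. By Lemma~\ref{lem:count},
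\begin{equation}\label{eq:R}
R(k,n)=\sum_\nu\omega_\nu\pi_\nu=\tfrac12+\tfrac12\pi_0+\sum_{\nu\ge3}(\omega_\nu-\tfrac12)\pi_\nu ,
\end{equation}
where $\pi_\nu$ is the probability that a random linear map $\F_2^n\to\F_2^m$ has nullity $\nu$, and $m=k-1$. With $[j]=\prod_{i=1}^j(1-2^{-i})$, the standard count of matrices by rank gives
\begin{equation}\label{eq:pi}
\pi_\nu=2^{-\nu(\nu+m-n)}\frac{[n]\,[m]}{[\nu]\,[\nu+m-n]\,[n-\nu]}\qquad\text{for }\max(0,n-m)\le\nu\le n.
\end{equation}

Now let $n=t-1\ge5$. If $G$ has an isolated vertex, deleting that coordinate identifies $E$ with $\F_2^n$ and $q_G$ with $\sum_{ij\in G}u_iu_j$. By Lemma~\ref{lem:planes}, $\rho_k(q_G)$ therefore equals
\[
r_0=R(k,n),\qquad r_1=h_kR(k-1,n-2),\qquad r_2=h_kh_{k-1}R(k-2,n-4)
\]
when $G$ has, respectively, no edge, one edge or two adjacent edges, and two disjoint edges. Let $r_*=\max_q\rho_k(q)$ and $b=\rho_k(q_{K_t})$. Since $N\le6$, we always have $r_*\le6r_0$.

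\begin{lemma}\label{lem:est}
Let $k=t-1$. Then $r_0<0.5209$ and $r_*<2.26$ for $t\ge6$, and $r_1<0.652$ and $r_2<0.808$ for $t\ge8$. For $t\ge9$ we have $b<1.033$, and $b<1.004$ unless $t\in\{11,12,13\}$.
\end{lemma}

\begin{proof}
In \eqref{eq:pi}, if $\nu\ge1$ and $n-\nu<m$, then
\[
[n]/[n-\nu]\le1-2^{-m}\le[\infty]/[m].
\]
Hence $\pi_\nu\le2^{-\nu(\nu+m-n)}[\infty]/([\nu][\nu+m-n])$, where $[\infty]=0.288788\ldots$ For $m-n=-1,0,1$, the last sum in \eqref{eq:R} is thus less than $0.0209$, $0.0028$, and $0.00037$, respectively. In the same three cases $\pi_0$ is $0$, $[m]$, and $2[m]$. These are the cases arising for $r_0$, $r_1$, and $r_2$. When $t\ge8$ we have $m\ge5$ for $r_1$ and $m\ge4$ for $r_2$, and the three bounds follow from $[5]<0.29801$ and $[4]<0.30762$.

If $\nu=1$ then $N\le3$. When $k=n$, this event has probability $\pi_1=2[n]>0.5775$. So $r_*\le6r_0-\frac32\pi_1<2.26$.

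The polar form of $q_{K_t}$ has a radical of dimension $0$ for odd $t$ and $1$ for even $t$, and
\[
\sum_{u\in E}(-1)^{q_{K_t}(u)}=\operatorname{Re}(1+i)^t=2^{t/2}\cos(\pi t/4).
\]
By the classification of quadratic forms over $\F_2$, the form $q_{K_t}$ is an orthogonal sum of $j$ copies of $H$ and a form $q'$ given by
\[
\begin{array}{c|ccccc}
t\bmod 8&\pm1&0&\pm2&\pm3&4\\\hline
q'&\text{none}&\langle0\rangle&\langle1\rangle&A&A\perp\langle0\rangle
\end{array}
\]
With $k'=k-j$, we get $b=h_k\cdots h_{k'+1}\,\rho_{k'}(q')$. Since $(1-2^{-i})(1+2^{-i})<1$, the product $h_k\cdots h_{k'+1}$ is at most $(1+2^{-k})/(1+2^{-k'})$. Lemma~\ref{lem:planes} now gives
\[
b\le(1+2^{1-t})\cdot\begin{cases}1&t\equiv0,\pm1,\pm2\pmod8,\\ 1+2^{-(t-1)/2}&t\equiv\pm3\pmod 8,\\ (1+2^{-t/2})^2&t\equiv4\pmod 8,\end{cases}
\]
which implies the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
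Let $T=\binom t2$. After recoloring, the densities of blue and red cliques are $2^{-T}b(1-\varepsilon)^T$ and $2^{-T}\sum_G\varepsilon^{e(G)}\rho_k(q_G)$. Therefore
\begin{equation}\label{eq:main}
2e_t\le b(1-\varepsilon)^T+r_0+Tr_1\varepsilon+\Big(3\tbinom t3r_1+3\tbinom t4r_2\Big)\varepsilon^2+r_*\sum_{j\ge3}\tbinom Tj\varepsilon^j .
\end{equation}
For $t\ge9$ take $\varepsilon=0.2/T$. By Lemma~\ref{lem:est},
\[
2e_t\le be^{-0.2}+0.5209+0.2\cdot0.652+0.02\cdot0.808+2.26\,(e^{0.2}-1.22)<0.81874\,b+0.6707 .
\]
This is less than $1.52$ when $b<1.033$, and less than $1.494$ when $b<1.004$.

For $t=6,7,8$, the values of $b$ are $\frac98h_5h_4$, $h_5h_4h_3$, and $\frac{15}{16}h_7h_6h_5$. The entries from $b$ onwards in the next table are upper bounds, obtained from these values, from \eqref{eq:R} and \eqref{eq:pi}, and from Lemma~\ref{lem:est}. For $t=7$ we use $r_*\le6r_0$.
\[
\begin{array}{ccc|ccccc|c}
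t&k&\varepsilon&b&r_0&r_1&r_2&r_*&\text{right side of \eqref{eq:main}}\\\hline
6&5&0.014&1.0112&0.5172&0.6430&0.7865&2.26&1.4882\\
7&5&0.009&0.7584&0.6351&0.4967&0.6180&3.82&1.3696\\
8&7&0.005&0.8847&0.5209&0.652&0.808&2.26&1.3890
\end{array}
\]
In each row the bound in the last column is strict, and halving it completes the proof.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{The value of $c_4$}

We have no reason to believe that the construction in Theorem~\ref{thm:4} is optimal. Its gain comes from signs that depend on the position of an edge and not only on its direction. This suggests extending the searches of~\cite{PPSS,EF} to signed lifts of weighted Cayley graphs. The question from~\cite{PPSS} of whether $c_4$ is attained by the blow-up of a finite graph remains open.

\subsection{R\"odl's conjecture}

As in~\cite{PPSS}, no $t$ with $e_t<1/2$ is known. Recoloring blue pairs of Thomason's graphs cannot prove that $e_t\to0$. Indeed, \eqref{eq:R} gives $R(k,t-1)\ge1/2$ for all $k$ and $t$, so any coloring that retains the red pairs of a blow-up of $\Gamma_k$ has quotient at least $1/4$. In the other direction, Conlon's lower bound~\cite{Conlon} still allows $e_t$ to be as small as $e^{-\Omega(t^2)}$.

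\begin{thebibliography}{99}\setlength\itemsep{0pt}
\bibitem{Conlon} D.~Conlon, On the Ramsey multiplicity of complete graphs, \emph{Combinatorica} 32 (2012), 171--186.
\bibitem{DFL} A.~Deza, F.~Franek, and M.~J. Liu, On a conjecture of Erd\H{o}s for multiplicities of cliques, \emph{J. Discrete Algorithms} 17 (2012), 9--14.
\bibitem{Erdos} P.~Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.
\bibitem{EF} C.~Even-Zohar and N.~Feinstein, Improved constructions for Ramsey multiplicities, arXiv:2612.16697 (2026).
\bibitem{EL} C.~Even-Zohar and N.~Linial, A note on the inducibility of 4-vertex graphs, \emph{Graphs Combin.} 31 (2015), 1367--1380.
\bibitem{FR} F.~Franek and V.~R\"odl, 2-colorings of complete graphs with a small number of monochromatic $K_4$ subgraphs, \emph{Discrete Math.} 114 (1993), 199--203.
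\bibitem{Goodman} A.~W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem{GLLV} A.~Grzesik, J.~Lee, B.~Lidick\'y, and J.~Volec, On tripartite common graphs, \emph{Combin. Probab. Comput.} 31 (2022), 907--923.
\bibitem{Huang} H.~Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.
\bibitem{JST} C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, and A.~Thomason, Multiplicities of subgraphs, \emph{Combinatorica} 16 (1996), 123--141.
\bibitem{PPSS} O.~Parczyk, S.~Pokutta, C.~Spiegel, and T.~Szab\'o, New Ramsey multiplicity bounds and search heuristics, \emph{Found. Comput. Math.} 25 (2025), 1777--1814.
\bibitem{Taylor} D.~E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.
\bibitem{Tho89} A.~Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, \emph{J. London Math. Soc.} 39 (1989), 246--255.
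\bibitem{Tho97} A.~Thomason, Graph products and monochromatic multiplicities, \emph{Combinatorica} 17 (1997), 125--134.
\end{thebibliography}

\end{document}
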